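\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\sha}{\mathcal A}
\newcommand{\ha}[1]{\widehat{h}^{i}(X,#1)}
\newcommand{\hv}{\mathbf h}
\newcommand{\norm}[1]{\| #1 \|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\begin{document}

\title[Continuity of asymptotic cohomological functions]
{A Short Proof of the Continuity of Asymptotic Cohomological Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

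The aim of this note is to give a short proof of K\"uronya's theorem that the
asymptotic cohomological functions of a projective variety are continuous
functions on its N\'eron--Severi space. We obtain homogeneity, numerical
invariance and the Lipschitz estimate from a single inequality, which is proved
by a brief induction on the dimension. The argument also gives the Lipschitz
estimate in an explicit and sharp form.

For a Cartier divisor $D$ on an irreducible complex projective variety $X$ of
dimension $n$, the functions in question are
\[
\ha{D}=\limsup_{m\to\infty}\frac{h^i(X,\OO_X(mD))}{m^n/n!}\ ,
\qquad 0\leq i\leq n\ .
\]
The first of them is the volume, whose numerical invariance and continuity are
treated in \cite[Section 2.2.C]{Laz}. The volume increases when an effective
divisor is added, but the higher functions have no such monotonicity. They were
introduced in \cite{Kur}, where the following result is Theorem 5.1.

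\begin{theorem*}[Continuity of asymptotic cohomological functions]
Fix $0\leq i\leq n$ and a norm on $N^1(X)_{\RR}$. The number $\ha{D}$ depends
only on the numerical class of $D$, and gives rise to a continuous function
$N^1(X)_{\QQ}\to\RR^{\geq 0}$, homogeneous of degree $n$. Moreover, for a
suitable constant $C$ and all $\xi,\eta\in N^1(X)_{\QQ}$,
\begin{equation}\label{lipschitz}
\bigl|\ha{\xi}-\ha{\eta}\bigr|\ \leq\
C\sum_{k=1}^{n}\bigl(\max\{\norm{\xi},\norm{\eta}\}\bigr)^{n-k}\,
\norm{\xi-\eta}^k\ .
\end{equation}
\end{theorem*}

\begin{corollary*}
Each $\widehat h^i$ has a unique continuous extension to $N^1(X)_{\RR}$. The
extension is homogeneous of degree $n$ and satisfies \eqref{lipschitz}.
\end{corollary*}

The proof in \cite{Kur} uses a Mayer--Vietoris resolution built from many
hyperplane sections, whose intersections are controlled by generic flatness,
semicontinuity and Baire's theorem. Numerical invariance takes a separate
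argument, resting on Fujita's vanishing theorem, the boundedness of numerically
trivial line bundles, and cohomology estimates in families. A last step passes
from ample directions to arbitrary ones.

Later treatments have other settings in view. Demailly
\cite[Theorem 1.8]{Dem} proves a Lipschitz estimate on compact complex
manifolds, for a variant of $\widehat h^i$ that is defined on cohomology
classes from the outset. He adds one divisor at a time, and bounds the effect of
each step by resolution of singularities and analytic estimates. The constants
so obtained depend on the divisors used, see \cite[Remark 2.3]{Dem}. For
projective schemes, Burgos Gil, Gubler, Jell, K\"unnemann and Martin
\cite[Section 3]{BGJKM} and Boucksom, Gubler and Martin
\cite[Theorem 3.20]{BGM} establish continuity on finite-dimensional spaces of
real divisors or line bundles. Continuity of this kind does not in itself give
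numerical invariance.

We also add one divisor at a time, but we keep track of the leading term. The
guiding observation is that, up to an error of lower order, the cohomology of
a signed sum $\pm A_1\pm A_2\pm\cdots$ of very ample divisors changes no faster
than the Euler characteristic of $A_1+A_2+\cdots$. This yields
\begin{equation}\label{explicit}
\bigl|\ha{D+E}-\ha{D}\bigr|\ \leq\
(H^n)\,\Bigl(\bigl(\norm{D}+\norm{E}\bigr)^n-\norm{D}^n\Bigr)
\end{equation}
for all $\QQ$-divisors $D$ and $E$, where $H$ is an ample divisor depending only
on the norm. Numerical invariance is the case $\norm{E}=0$, and
\eqref{lipschitz} is the binomial theorem. Beyond long exact sequences and
Hilbert polynomials, the only geometric input is the classical fact that
ampleness is a numerical property. No families, vanishing theorems, Bertini
theorems or resolutions of singularities appear.

The closest precedent for our induction is Angelini's proof of Demailly's
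algebraic Morse inequalities \cite{Ang}, extended to arbitrary fields in
Lazarsfeld's appendix to \cite{BGJKM}. It follows leading terms through
successive hyperplane sections to bound the cohomology of a difference of two
ample divisors. Absorbing a numerically trivial divisor into a small ample one
is already part of the proof in \cite{Kur}, and measuring a class $\gamma$ by a
class $\omega$ with $\omega\pm\gamma$ nef is familiar from \cite{BFJ}. What we
add is the comparison in Proposition \ref{basic}, and the observation that it
implies the whole theorem. We have not found this comparison or the inequality
\eqref{explicit} in the literature.

\begin{example*}
Let $X=(\PP^1)^n$, and give $N^1(X)_{\RR}=\RR^n$ the maximum norm. In
\eqref{explicit} one may take $H=(1,\dots,1)$, so that $(H^n)=n!$. By the
K\"unneth formula, $\ha{x}$ equals $n!\,|x_1\cdots x_n|$ if exactly $i$
coordinates of $x$ are negative, and vanishes otherwise. Let $v$ have $i$
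coordinates equal to $-1$ and the others equal to $1$. For $D=sv$ and $E=tv$
with $s,t>0$, both sides of \eqref{explicit} are $n!\,((s+t)^n-s^n)$. Thus
\eqref{explicit} is sharp for every $n\geq 1$ and every $i$.
\end{example*}

Section 2 fixes notation and describes the effect of one hyperplane section.
The main inequality is proved in Section 3, and the theorem is deduced from it
in Section 4. Two routine lemmas are left to Section 5.

\section{Basic properties}

Throughout, $X$ is an irreducible complex projective variety of dimension $n$.
We assume $n\geq1$, since there is nothing to prove for a point. Divisors are
Cartier, and $\equiv$ denotes numerical equivalence. Given a norm on
$N^1(X)_{\RR}$, we write $\norm{D}$ for the norm of the class of a
$\QQ$-divisor $D$.

Besides the elementary properties of ample divisors, we use three textbook
facts.
\begin{itemize}
\item[(a)] If $M$ is very ample, then $\chi(X,\OO_X(mM))$ is a polynomial in $m$
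with leading term $(M^n)\,m^n/n!$ \cite[Theorem 1.1.24]{Laz}.
\item[(b)] The space $N^1(X)_{\RR}$ has finite dimension
\cite[Proposition 1.1.16]{Laz}.
\item[(c)] A $\QQ$-divisor numerically equivalent to an ample one is ample. This
is a consequence of the Nakai--Moishezon criterion, see \cite{Kle} or
\cite[Corollary 1.2.24]{Laz}.
\end{itemize}

Let $Y\subseteq X$ be a closed subscheme, possibly non-reduced, reducible or
empty, and let $L$ be a divisor on $X$. We write $h^i(Y,L)$ and $\chi(Y,L)$ for
the invariants of the line bundle $\OO_Y(L)=\OO_X(L)|_Y$, and set
\[
\hv(Y,L)=\bigl(h^0(Y,L),\dots,h^n(Y,L)\bigr)\ .
\]
For such vectors, $|\cdot|$ denotes the sum of the absolute values of the
coordinates.

\begin{lemma}[One hyperplane section]\label{section}
Let $Y\subseteq X$ be a closed subscheme of dimension at most $d$, where
$d\geq1$, and let $A$ be a very ample divisor on $X$. There is a closed
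subscheme $Z\subseteq Y$ of dimension at most $d-1$ such that, for every
divisor $L$ on $X$,
\[
|\hv(Y,L)-\hv(Y,L-A)|\leq|\hv(Z,L)|
\quad\text{and}\quad
\chi(Y,L)-\chi(Y,L-A)=\chi(Z,L)\ .
\]
\end{lemma}

\begin{proof}
Choose a section of $\OO_X(A)$ that vanishes at none of the finitely many
associated points of $Y$, and let $Z$ be its zero scheme in $Y$. Then
$\dim Z\leq d-1$, and
\[
0\to\OO_Y(L-A)\to\OO_Y(L)\to\OO_Z(L)\to0
\]
is exact for every $L$. This gives the formula for $\chi$. Let $\kappa_i$ and
$\gamma_i$ be the dimensions of the kernel and the cokernel of
$H^i(Y,L-A)\to H^i(Y,L)$. Then $\kappa_0=0$ and
\[
h^i(Y,L)-h^i(Y,L-A)=\gamma_i-\kappa_i\ ,\qquad
h^i(Z,L)=\gamma_i+\kappa_{i+1}\ .
\]
The inequality follows by summing $|\gamma_i-\kappa_i|\leq\gamma_i+\kappa_i$
over $i$.
\end{proof}

\section{Cohomological estimates}

In this section we compare a signed sum of very ample divisors with the sum in
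which all signs are positive. We then apply the comparison to two particular
sequences.

\begin{proposition}[Comparison with the Euler characteristic]\label{basic}
Let $\sha$ be a finite set of very ample divisors on $X$, and let
$Y\subseteq X$ be a closed subscheme of dimension at most $d$, where $d\geq0$.
There is a constant $K\geq0$ with the following property. Take any $N\geq1$, any
$A_1,\dots,A_N\in\sha$ (repetitions allowed) and any signs
$\varepsilon_1,\dots,\varepsilon_N\in\{\pm1\}$, and put
\[
L_k=\varepsilon_1A_1+\dots+\varepsilon_kA_k\ ,\qquad
M_k=A_1+\dots+A_k\ ,\qquad L_0=M_0=0\ .
\]
Then for all $0\leq j\leq k\leq N$,
\[
|\hv(Y,L_k)-\hv(Y,L_j)|\ \leq\ \chi(Y,M_k)-\chi(Y,M_j)+KN^{d-1}\ .
\]
\end{proposition}

\begin{proof}
We use induction on $d$. If $d=0$, all line bundles on $Y$ are trivial, and
$K=0$ works.

Let $d\geq1$. For each $A\in\sha$ fix a subscheme $Z_A\subseteq Y$ as in Lemma
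\ref{section}. By induction, the proposition holds for these finitely many
subschemes, with $d-1$ in place of $d$ and with a common constant $K'$. After
enlarging $K'$ we also have
\begin{equation}\label{start}
|\hv(Z_A,0)|\leq\chi(Z_A,0)+K'N^{d-2}
\qquad\text{for all }A\in\sha,\ N\geq1\ .
\end{equation}
Indeed, this is clear if $d\geq2$, while for $d=1$ the scheme $Z_A$ is finite
and $|\hv(Z_A,0)|=\chi(Z_A,0)$.

Fix $1\leq l\leq N$ and write $Z=Z_{A_l}$. Put $p=l$ if $\varepsilon_l=1$, and
$p=l-1$ if $\varepsilon_l=-1$, so that
$\{L_{l-1},L_l\}=\{L_p-A_l,\,L_p\}$. Then
\begin{align*}
&|\hv(Y,L_l)-\hv(Y,L_{l-1})|\ \leq\ |\hv(Z,L_p)|\\
&\qquad\leq\ |\hv(Z,0)|+|\hv(Z,L_p)-\hv(Z,L_0)|+|\hv(Z,L_l)-\hv(Z,L_p)|\\
&\qquad\leq\ \chi(Z,M_l)+3K'N^{d-2}\\
&\qquad=\ \chi(Y,M_l)-\chi(Y,M_{l-1})+3K'N^{d-2}\ .
\end{align*}
The first and last lines are Lemma \ref{section}. The third line is the sum of
\eqref{start} and the induction hypothesis for the pairs $(0,p)$ and $(p,l)$.
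Summing over $j<l\leq k$ proves the proposition with $K=3K'$.
\end{proof}

\begin{corollary}[Homogeneity]\label{homogeneity}
For every divisor $D$ and every integer $a\geq1$, the number $\ha{D}$ is finite,
and $\ha{aD}=a^n\,\ha{D}$.
\end{corollary}

\begin{proof}
Write $D=A-B$ with $A$ and $B$ very ample. Apply Proposition \ref{basic} on $X$
to the signed sequence $+A,-B,+A,-B,\dots$, with $j=2m$ and $k=N=2m+2$. Since
$M_{2m}=m(A+B)$, fact (a) gives
\[
h^i(X,(m+1)D)-h^i(X,mD)=O(m^{n-1})\ .
\]
Hence $h^i(X,mD)=O(m^n)$, and $h^i(X,mD)=h^i(X,qaD)+O(m^{n-1})$ for
$q=\lfloor m/a\rfloor$. Divide by $m^n/n!$ and take upper limits, noting that
$m/q\to a$ and that $q$ runs through all large integers.
\end{proof}

We may therefore define $\ha{D}=a^{-n}\,\ha{aD}$ for a $\QQ$-divisor $D$, where
$a\geq1$ is any integer with $aD$ integral. The resulting function on
$\QQ$-divisors is homogeneous of degree $n$ under positive rational scalars.

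\begin{corollary}[Difference estimate]\label{difference}
Let $D,E,F,G$ be $\QQ$-divisors such that $F+D$, $F-D$, $G+E$ and $G-E$ are
ample. Then
\[
\bigl|\ha{D+E}-\ha{D}\bigr|\ \leq\ \bigl((F+G)^n\bigr)-(F^n)\ .
\]
\end{corollary}

\begin{proof}
Both sides are homogeneous of degree $n$ in $(D,E,F,G)$, so we may assume that
\[
A=\tfrac12(F+D),\quad B=\tfrac12(F-D),\quad
A'=\tfrac12(G+E),\quad B'=\tfrac12(G-E)
\]
are integral and very ample. Apply Proposition \ref{basic} on $X$ to the signed
sequence consisting of $m$ copies of the pair $+A,-B$ followed by $m$ copies of
the pair $+A',-B'$. Here
\[
L_{2m}=mD,\quad M_{2m}=mF,\quad L_{4m}=m(D+E),\quad M_{4m}=m(F+G)\ ,
\]
and so, with $K$ independent of $m$,
\begin{align*}
&\bigl|h^i(X,m(D+E))-h^i(X,mD)\bigr|\\
&\qquad\leq\ \chi(X,m(F+G))-\chi(X,mF)+K(4m)^{n-1}\ .
\end{align*}
Divide by $m^n/n!$, and conclude by fact (a) and Lemma \ref{limsup}.
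\end{proof}

\section{Continuity of asymptotic cohomological functions}

We now prove the results of the Introduction in their explicit form. Fix a norm
on $N^1(X)_{\RR}$ and an ample divisor $H$ such that
\begin{equation}\label{ball}
H+D\ \text{ is ample for every $\QQ$-divisor $D$ with }\norm{D}<1\ .
\end{equation}
Such an $H$ exists by Lemma \ref{choice}.

\begin{theorem}[Continuity of asymptotic cohomological functions]\label{main}
For each $0\leq i\leq n$, the function $\widehat h^i$ is invariant under
numerical equivalence. The induced function $N^1(X)_{\QQ}\to\RR^{\geq0}$ is
continuous and homogeneous of degree $n$, and
\begin{equation}\label{binomial}
\bigl|\ha{\xi}-\ha{\eta}\bigr|\ \leq\
(H^n)\sum_{k=1}^{n}\binom nk\norm{\eta}^{n-k}\,\norm{\xi-\eta}^k
\end{equation}
for all $\xi,\eta\in N^1(X)_{\QQ}$. In particular, \eqref{lipschitz} holds with
$C=2^n(H^n)$.
\end{theorem}

\begin{proof}
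Let $D$ and $E$ be $\QQ$-divisors, and take rational numbers $s>\norm{D}$ and
$t>\norm{E}$. By \eqref{ball}, the divisors $sH\pm D$ and $tH\pm E$ are ample.
Corollary \ref{difference}, with $F=sH$ and $G=tH$, gives
\[
\bigl|\ha{D+E}-\ha{D}\bigr|\ \leq\ (H^n)\bigl((s+t)^n-s^n\bigr)\ .
\]
Letting $s\to\norm{D}$ and $t\to\norm{E}$, we obtain \eqref{explicit}.

If $E\equiv0$, the right-hand side of \eqref{explicit} vanishes. Hence
$\widehat h^i$ descends to $N^1(X)_{\QQ}$, where it is homogeneous by Corollary
\ref{homogeneity}. Expanding \eqref{explicit}, with $D$ of class $\eta$ and $E$
of class $\xi-\eta$, gives \eqref{binomial}, and continuity follows.
\end{proof}

\begin{corollary}
Each $\widehat h^i$ has a unique continuous extension
$N^1(X)_{\RR}\to\RR^{\geq0}$. The extension is homogeneous of degree $n$ and
satisfies \eqref{binomial}, hence also \eqref{lipschitz}.
\end{corollary}

\begin{proof}
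By \eqref{binomial}, $\widehat h^i$ is uniformly continuous on bounded subsets
of the dense subset $N^1(X)_{\QQ}$, so it extends uniquely. Homogeneity and the
estimate pass to the limit.
\end{proof}

\begin{remark}
As $s$ and $t$ vary in the proof of Theorem \ref{main}, so do the very ample
divisors in Corollary \ref{difference}, and we have no control over the constant
$K$. None is needed: $K$ multiplies $m^{n-1}$, and has disappeared before $s$ and
$t$ move. Only intersection numbers remain. This is why the boundedness of
numerically trivial line bundles plays no role.
\end{remark}

\begin{remark}
With line bundles in place of divisors, the proof applies unchanged to any
projective scheme of dimension $n\geq1$ over an algebraically closed field of any
characteristic. Facts (a)--(c) hold in that generality by \cite{Kle}.
\end{remark}

\section{Auxiliary results}

It remains to supply the two elementary lemmas used above.

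\begin{lemma}[Upper limits]\label{limsup}
If $x_m$ and $y_m$ are bounded real sequences, then
$|\limsup x_m-\limsup y_m|\leq\limsup|x_m-y_m|$.
\end{lemma}

\begin{proof}
Take upper limits in $x_m\leq y_m+|x_m-y_m|$, and then exchange the two
sequences.
\end{proof}

\begin{lemma}[Choice of $H$]\label{choice}
For every norm on $N^1(X)_{\RR}$ there is an ample divisor $H$ satisfying
\eqref{ball}.
\end{lemma}

\begin{proof}
By fact (b), there are divisors $D_1,\dots,D_\rho$ whose classes form a basis of
$N^1(X)_{\RR}$, and an integer $c\geq1$ such that
$\sum|x_j|\leq c\,\norm{\sum x_jD_j}$ for all $x_j\in\QQ$. Choose an ample
divisor $H$ such that all the divisors $H\pm cD_j$ are ample. If $\norm{D}<1$,
then $D\equiv\sum y_j\,cD_j$ with $y_j\in\QQ$ and $\sum|y_j|<1$. Thus
\[
H+D\ \equiv\ \Bigl(1-\sum_j|y_j|\Bigr)H
+\sum_j|y_j|\,\bigl(H+\operatorname{sgn}(y_j)\,cD_j\bigr)\ .
\]
The right-hand side is a convex combination of ample divisors, so $H+D$ is ample
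by fact (c).
\end{proof}

\end{document}
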